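\documentclass[reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathbf g}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dive}{\operatorname{div}_m}
\newcommand{\ul}{\underline u}
\newcommand{\ol}{\overline u}

\begin{document}

\title[Gradient descent for the $(BV,L^1)$-decomposition in MRWS]{Convergence and non-convergence of the gradient descent method for the $(BV,L^1)$-decomposition in Metric Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


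\begin{abstract}
We determine the long time behaviour of the gradient flow of the total variation with $L^1$-fidelity term in metric random walk spaces. Maz\'on, Solera and Toledo proved convergence to a minimizer under the assumption that the $\omega$-limit set is non-empty. We remove this assumption for all weighted graphs and all nonlocal models with an integrable kernel, of finite or infinite measure, where we obtain convergence in norm and almost everywhere. In a general space the flow always converges weakly, and it converges in norm if the fidelity parameter satisfies $\lambda\ge1$. This range is optimal: we construct a compact ergodic space and a bounded datum for which the $\omega$-limit set is empty for every $0<\lambda<1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

In a metric random walk space $[X,d,m]$ each point $x$ carries a probability measure $m_x$, the law of one jump from $x$. Weighted graphs and nonlocal models in $\R^N$ with an integrable kernel are the two basic instances. When $\nu$ is a reversible measure for $m$, the role of the total variation is played by
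$$TV_m(u)=\frac12\int_X\int_X|u(y)-u(x)|\,dm_x(y)\,d\nu(x).$$

Rudin, Osher and Fatemi \cite{ROF} denoise an image $f$ by minimizing the sum of the total variation and a quadratic fidelity term. The variant with an $L^1$-fidelity term goes back to Alliney \cite{Alliney} and was developed by Chan and Esedoglu \cite{CE}. Both models were carried over to metric random walk spaces by Maz\'on, Solera and Toledo \cite{MST} (see \cite{MST1} and \cite{Book} for the underlying theory). The second one consists in minimizing
\begin{equation}\label{energy}
\E(u):=TV_m(u)+\lambda\int_X|u-f|\,d\nu,\qquad u\in L^1(X,\nu),
\end{equation}
and the corresponding gradient descent method is the Cauchy problem
\begin{equation}\label{flow}
v_t\in\Delta_1^m v-\lambda\sign(v-f)\quad\hbox{in }(0,\infty)\times X,\qquad v(0)=v_0 .
\end{equation}

With quadratic fidelity the method converges exponentially \cite{MST}. For \eqref{flow} the known result is conditional. It is shown in \cite[Section 3.3]{MST}, for $\nu$ finite and ergodic and $v_0\in L^2(X,\nu)$, that $v(t)$ converges to a minimizer \emph{provided that} the set
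$$\omega(v_0):=\{w:\ v(t_n)\to w\hbox{ in }L^2(X,\nu)\hbox{ for some }t_n\to\infty\}$$
is non-empty. The hypothesis is verified there for finite graphs and is left open in general, and we know of no later work that removes it. The energy provides no strong compactness, since $TV_m(u)\le\|u\|_1$. The abstract theory does not decide the matter either: the gradient flow of a convex function with a minimizer converges weakly (Bruck \cite{Bruck}), but not always in norm (Baillon \cite{Baillon}).

We settle this question. Let $\nu$ be $\sigma$-finite, not necessarily ergodic, and let $f,v_0\in L^1(X,\nu)$.
\begin{itemize}
\item In every space, $v(t)$ converges weakly in $L^1$ to a minimizer. It converges in norm if $\lambda\ge1$ or if the minimizer is unique (Theorem~\ref{main}).
\item If $m_x$ is absolutely continuous with respect to $\nu$ away from $x$, then, for every $\lambda>0$, $v(t)$ converges in norm and almost everywhere (Theorems~\ref{main} and~\ref{ae}). This covers all weighted graphs and all integrable kernels. Norm convergence also holds for some singular walks, such as jumps to a sphere. It takes place in $L^p$ if $f,v_0\in L^p$, $p<\infty$.
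\item The unconditional statement is false. There are a compact space with a finite ergodic reversible measure and a function $f$ with four values such that $\omega(f)=\emptyset$ for \emph{every} $\lambda\in(0,1)$ (Theorem~\ref{counter}).
\end{itemize}

The positive results rest on the fact that, for the walks in the second item, every minimizing sequence approaches the set of minimizers, although it need not have a convergent subsequence. To see this we combine the level set formulation of \cite{CE}, \cite{MST} with Young measures, and then use complete accretivity in the sense of B\'enilan and Crandall \cite{BC}.

The counterexample borrows from \cite{Baillon} the idea of adding up pieces that act on widely separated time scales. Each piece is a counter-current heat exchanger, a classical device whose link with repeated averaging appears in Komisarski's work \cite{Kom} on products of conditional expectations (see also \cite{AK} and \cite{LHS}). In those problems the order of the averagings can be prescribed. Here the equation is autonomous, so an interaction can never be switched off, and the main task is to keep the old interactions from obstructing the new ones. Failure of strong convergence for general order preserving nonexpansive maps of $L^1$ is due to Krengel and Lin \cite{KL}.

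\subsection{Metric Random Walk Spaces}

Throughout, $(X,d)$ is a Polish space and $m=(m_x)_{x\in X}$ is a Borel family of probability measures with finite first moments. We fix a $\sigma$-finite Borel measure $\nu$ which is \emph{reversible}, meaning that
$$d\pi(x,y):=dm_x(y)\,d\nu(x)$$
is symmetric. Both marginals of $\pi$ are then equal to $\nu$. A finite $\nu$ is \emph{ergodic} if each Borel set $B$ with $m_x(B)=1$ for all $x\in B$ is null or has full measure. We write $L^p=L^p(X,\nu)$, and $m_x^\circ$ for the restriction of $m_x$ to $X\setminus\{x\}$.

\begin{definition}\label{defcomp}
The walk $m$ is \emph{absolutely continuous off the diagonal} if $m_x^\circ\ll\nu$ for $\nu$-a.e.\ $x$. It is \emph{compact off the diagonal} if, whenever $\varphi_n\to0$ weakly$^*$ in $L^\infty$, the functions $x\mapsto\int_X\varphi_n\,dm_x^\circ$ tend to $0$ in measure on each set of finite measure.
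\end{definition}

The first property implies the second, because it gives $\int_X\varphi_n\,dm^\circ_x\to0$ for a.e.\ $x$.

\begin{example}\label{examples}
(1) The following walks are absolutely continuous off the diagonal:
\begin{itemize}
\item every reversible walk on a countable set, in particular on a finite or infinite weighted graph;
\item the walk $dm^J_x(y)=J(x-y)\,dy$ on $\R^N$, for an even probability density $J$ with finite first moment;
\item the $\epsilon$-step walk of a metric measure space $(X,d,\mu)$, with $d\nu(x)=\mu(B(x,\epsilon))\,d\mu(x)$;
\item the restriction of any of these to a subset $\Omega$, in which a jump leaving $\Omega$ is replaced by staying at $x$.
\end{itemize}

(2) Let $m_x(A)=J(A-x)$ on $\R^N$, with $\nu$ the Lebesgue measure, where $J$ is a symmetric probability measure with finite first moment whose Fourier transform vanishes at infinity. The uniform measure on a sphere centred at $0$, $N\ge2$, is an example. Then $J$ has no atoms and $m$ is compact off the diagonal. Indeed, let $\varphi_n\to0$ weakly$^*$ with $|\varphi_n|\le1$. The Fourier transforms of $\varphi_n\chi_{B_{R'}}$ are bounded in $L^2\cap L^\infty$ and tend to $0$ pointwise, so $\|J*(\varphi_n\chi_{B_{R'}})\|_2\to0$ by Plancherel's theorem. On $B_R$, the rest of $J*\varphi_n$ is bounded by $J(\{|z|\ge R'-R\})$, which is small for large $R'$.
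\end{example}

\subsection{The $1$-Laplacian in MRW Spaces}

Set $\nabla u(x,y):=u(y)-u(x)$, so that $TV_m(u)=\frac12\|\nabla u\|_{L^1(\pi)}\le\|u\|_1$. For a bounded antisymmetric function $\g$ on $X\times X$ put $\dive\g(x):=\int_X\g(x,y)\,dm_x(y)$. The symmetry of $\pi$ gives Green's formula
\begin{equation}\label{green}
\int_X u\,\dive\g\,d\nu=-\frac12\int_{X\times X}\g\,\nabla u\,d\pi,\qquad u\in L^1 .
\end{equation}
We use the multivalued sign function, with $\sign(0)=[-1,1]$. As in \cite{MST1}, the elements of $\Delta_1^mu$ are the functions $\dive\g$ with $\g$ antisymmetric and $\g\in\sign(\nabla u)$ $\pi$-a.e.

We shall use two standard facts. The first is the chain rule $\partial(G\circ K)=K^*\circ\partial G\circ K$, valid for a bounded linear map $K$ and a continuous convex function $G$ \cite[Chapter I, Proposition 5.7]{ET}. The second is the following.

\begin{theorem}[\cite{Brezis}, \cite{Bruck}]\label{abstract}
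Let $F$ be proper, convex and lower semi-continuous on a Hilbert space $H$, and let $F(w_0)<\infty$. There is a unique $w\in W^{1,2}_{\rm loc}([0,\infty);H)$ with $w(0)=w_0$ and $w'+\partial F(w)\ni0$ a.e., and $F(w(t))$ is nonincreasing. If $\hat w$ is absolutely continuous and $\hat w'+\partial F(\hat w)\ni R$ a.e.\ in $[s,t]$, then
\begin{equation}\label{stab}
\|w(t)-\hat w(t)\|\le\|w(s)-\hat w(s)\|+\int_s^t\|R(r)\|\,dr .
\end{equation}
If $F$ attains its minimum, then $w(t)$ converges weakly as $t\to\infty$.
\end{theorem}

\section{The $m$-ROF-Model with $L^1$-fidelity term}

Fix $f\in L^1$ and $\lambda>0$. The functional \eqref{energy} is convex and Lipschitz on $L^1$. We denote by $e$ its infimum and by $M=M(f,\lambda)$ the closed convex set of its minimizers. A pair $(\g,\xi)$ is \emph{admissible} for $u\in L^1$ if $\g$ is antisymmetric and
$$\g\in\sign(\nabla u)\quad\pi\hbox{-a.e.},\qquad \xi\in\sign(u-f)\quad\nu\hbox{-a.e.}$$
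The next lemma is the Euler-Lagrange equation of \cite{MST}, in the generality that we need.

\begin{lemma}\label{EL}
The subgradients $\zeta\in L^\infty$ of $\E$ at $u\in L^1$ are the functions $-\dive\g+\lambda\xi$, with $(\g,\xi)$ admissible for $u$. Moreover, if $M\ne\emptyset$, there is a pair $(\g,\xi)$ with $\dive\g=\lambda\xi$ such that
\begin{equation}\label{calib}
M=\{w\in L^1:\ (\g,\xi)\hbox{ is admissible for }w\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the chain rule to $Ku=(\frac12\nabla u,\lambda u)\in L^1(\pi)\times L^1(\nu)$. The subgradients are the functionals $w\mapsto\frac12\int\mathbf z\nabla w\,d\pi+\lambda\int\xi w\,d\nu$ with $\mathbf z\in\sign(\nabla u)$ and $\xi\in\sign(u-f)$. Replacing $\mathbf z$ by its antisymmetric part changes neither the functional nor the sign condition, so the first claim follows from \eqref{green}.

For $u\in M$ we thus get an admissible pair with $\dive\g=\lambda\xi$. Every $w\in L^1$ satisfies
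$$\E(w)\ge\frac12\int\g\nabla w\,d\pi+\lambda\int\xi(w-f)\,d\nu=-\lambda\int\xi f\,d\nu,$$
with equality exactly when the pair is admissible for $w$. Since equality holds for $w=u$, we obtain \eqref{calib}.
\end{proof}

\begin{lemma}\label{Lp}
If $f\in L^p$, $1<p<\infty$, then $M\subset L^p$.
\end{lemma}

\begin{proof}
Let $u\in M$ and $s>0$. As $TV_m(u\wedge s)\le TV_m(u)$, we have $\|u-f\|_1\le\|u\wedge s-f\|_1$. Subtracting $\|u\wedge s-f\wedge s\|_1$ from both sides gives $\|(u-s)^+-(f-s)^+\|_1\le\|(f-s)^+\|_1$. Hence $\|(u-s)^+\|_1\le2\|(f-s)^+\|_1$. Integration against $p(p-1)s^{p-2}ds$ yields $\|u^+\|_p^p\le2\|f^+\|_p^p$. The negative part is treated in the same way.
\end{proof}

\subsection{Minimizing Sequences}

\begin{theorem}\label{minseq}
Let $\E(u_n)\to e$. There exist $\ul,\ol\in M$ with $\ul\le\ol$ such that, along a subsequence,
\begin{equation}\label{squeeze}
\|(u_n-\ol)^+\|_1+\|(\ul-u_n)^+\|_1\to0 .
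\end{equation}
In particular $M\neq\emptyset$, and a subsequence converges weakly in $L^1$ to an element of $M$. If $m$ is compact off the diagonal, then every measurable $w$ with $\ul\le w\le\ol$ belongs to $M$, and
$$\operatorname{dist}_{L^1}(u_n,M)\to0 .$$
\end{theorem}

\begin{proof}
\emph{Step 1: the limit of the level sets.} For a function $u$ on $X$, let $\chi_u(x,s)$ be $1$ if $u(x)>s$ and $0$ otherwise, and write $\chi_n=\chi_{u_n}$. For measurable $\varphi:X\times\R\to[0,1]$ define
$$\mathcal P(\varphi):=\frac12\int_\R\int_{X\times X}|\varphi(y,s)-\varphi(x,s)|\,d\pi\,ds,\qquad
\mathcal Q(\varphi):=\int_\R\int_X|\varphi-\chi_f|\,d\nu\,ds .$$
Then $\mathcal P(\chi_u)=TV_m(u)$ and $\mathcal Q(\chi_u)=\|u-f\|_1$.

Since $L^1$ is separable, we may assume that $\chi_n(\cdot,r)\to\theta_r$ weakly$^*$ in $L^\infty$ for all $r\in\Q$. The function $\theta(x,s):=\sup_{\Q\ni r>s}\theta_r(x)$ is nonincreasing and right-continuous in $s$. Every weak$^*$ cluster point of $\chi_n(\cdot,s)$ lies between $\theta(\cdot,s)$ and $\theta(\cdot,s-)$. Testing with a strictly positive integrable function shows that these two agree a.e.\ for all but countably many $s$. Therefore $\chi_n(\cdot,s)\to\theta(\cdot,s)$ weakly$^*$ for a.e.\ $s$, and hence $\chi_n\to\theta$ weakly$^*$ in $L^\infty(X\times\R)$. The marginals of $\pi$ being $\nu$, the differences $\chi_n(y,s)-\chi_n(x,s)$ also converge weakly$^*$. Consequently,
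\begin{equation}\label{lsc}
\mathcal P(\theta)\le\liminf_n\mathcal P(\chi_n),\qquad\mathcal Q(\theta)\le\liminf_n\mathcal Q(\chi_n).
\end{equation}

For $0<\tau<1$ let $q_\tau(x):=\sup\{s:\theta(x,s)>\tau\}$, so that $\chi_{q_\tau}$ is the characteristic function of $\{\theta>\tau\}$. By the layer cake formula, $\int_0^1\|q_\tau-f\|_1d\tau=\mathcal Q(\theta)<\infty$. Thus $q_\tau\in L^1$ for a.e.\ $\tau$, and
$$e\le\int_0^1\E(q_\tau)\,d\tau=\mathcal P(\theta)+\lambda\mathcal Q(\theta)\le\lim_n\E(u_n)=e .$$
It follows that $q_\tau\in M$ for a.e.\ $\tau$ and, in view of \eqref{lsc}, that
\begin{equation}\label{conv}
\mathcal P(\chi_n)\to\mathcal P(\theta),\qquad\mathcal Q(\chi_n)\to\mathcal Q(\theta).
\end{equation}
The family $q_\tau$ is monotone in $\tau$, and $M$ is closed and bounded in $L^1$. So $\ol:=\sup_\tau q_\tau$ and $\ul:=\inf_\tau q_\tau$ belong to $M$ by monotone convergence. By construction,
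\begin{equation}\label{theta}
\theta(x,s)=1\ \hbox{ if }s<\ul(x),\qquad 0<\theta(x,s)<1\ \hbox{ if }\ul(x)<s<\ol(x),\qquad\theta(x,s)=0\ \hbox{ if }s\ge\ol(x).
\end{equation}

\emph{Step 2: proof of \eqref{squeeze}.} The nonnegative functions $d_n:=|\chi_n-\chi_f|=(1-2\chi_f)(\chi_n-\chi_f)$ converge weakly$^*$ to $d_\infty:=|\theta-\chi_f|$. Hence $\liminf_n\int_Sd_n\ge\int_Sd_\infty$ for every measurable $S\subset X\times\R$. The same holds for the complement of $S$, and the total integrals converge by \eqref{conv}. Therefore $\int_Sd_n\to\int_Sd_\infty$. Splitting $S$ according to the value of $\chi_f$, we get $\int_S(\chi_n-\theta)\to0$ for every $S$. By \eqref{theta}, the choices $S=\{s\ge\ol(x)\}$ and $S=\{s<\ul(x)\}$ give \eqref{squeeze}.

Thus $\|u_n-w_n\|_1\to0$, where $w_n:=(u_n\vee\ul)\wedge\ol$. Order intervals of $L^1$ are weakly compact, so a subsequence of $u_n$ converges weakly. Its limit is in $M$ because $\E$ is weakly lower semi-continuous.

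\emph{Step 3: the compact case.} Let $\nu(S)<\infty$. For a.e.\ $s$, Definition~\ref{defcomp} shows that $\int(1-\chi_n(y,s))\,dm_x^\circ(y)$ converges in $L^1(S,\nu)$ to $\int(1-\theta(y,s))\,dm_x^\circ(y)$. We may therefore pass to the limit in
$$\int_S\chi_n(x,s)\int_X(1-\chi_n(y,s))\,dm_x^\circ(y)\,d\nu(x)\le TV_m(\chi_n(\cdot,s)).$$
Let $S$ increase to $X$ and integrate in $s$. By Fatou's lemma, \eqref{conv} and the symmetry of $\pi$,
$$\int_\R\int_{\{x\ne y\}}\theta(x,s)\big(1-\theta(y,s)\big)\,d\pi\,ds\le\mathcal P(\theta)=\int_\R\int_{\{x\ne y\}}\big(\theta(x,s)-\theta(y,s)\big)^+d\pi\,ds<\infty .$$
For $a,b\in[0,1]$, the quantity $a(1-b)-(a-b)^+=(a\wedge b)(1-a\vee b)$ is nonnegative, and it is positive if $a,b\in(0,1)$. By \eqref{theta} we conclude that
\begin{equation}\label{disj}
\big(\ul(x),\ol(x)\big)\cap\big(\ul(y),\ol(y)\big)=\emptyset\qquad\hbox{for $\pi$-a.e. $(x,y)$ with $x\ne y$.}
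\end{equation}

Now let $\ul\le w\le\ol$, and let $(\g,\xi)$ be as in \eqref{calib}; this pair is admissible for both $\ul$ and $\ol$. For each value of $\xi$ the set $\{r:\xi\in\sign(r)\}$ is an interval, so $\xi\in\sign(w-f)$. Take $x\ne y$ as in \eqref{disj}.
\begin{itemize}
\item If $|\g(x,y)|<1$, the two intervals in \eqref{disj} have the same endpoints. They are therefore empty, and $w(x)=w(y)$.
\item If $\g(x,y)=1$, then $\ul(x)\le\ul(y)$ and $\ol(x)\le\ol(y)$. The intersection in \eqref{disj} is $(\ul(y),\ol(x))$, so $w(x)\le\ol(x)\le\ul(y)\le w(y)$.
\end{itemize}
The case $\g(x,y)=-1$ is symmetric. Hence the pair is admissible for $w$, and $w\in M$. In particular $w_n\in M$, so $\operatorname{dist}_{L^1}(u_n,M)\to0$ along the subsequence. Since the argument applies to every subsequence, the proof is complete.
\end{proof}

\subsection{The Gradient Descent Method}

Let $v_0\in L^1$. A \emph{solution} of \eqref{flow} is a map $v:[0,\infty)\to L^1$ such that $v(0)=v_0$, $v-v_0\in W^{1,2}_{\rm loc}([0,\infty);L^2)$ and, for a.e.\ $t$,
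\begin{equation}\label{sol}
v'(t)=\dive\g^t-\lambda\xi^t\qquad\hbox{for some pair $(\g^t,\xi^t)$ admissible for $v(t)$.}
\end{equation}
For finite $\nu$ and $v_0\in L^2$ this is the strong solution considered in \cite{MST}. Since $|v'|\le1+\lambda$, we work with the representative $v(t,x)=v_0(x)+\int_0^tv'(r,x)\,dr$, which is Lipschitz in $t$. By Lemma~\ref{EL}, each element of $M$ is a stationary solution.

\begin{proposition}\label{wp}
For each $v_0\in L^1$, problem \eqref{flow} has a unique solution, and $\E(v(t))$ decreases to $e$. If $v,\hat v$ are solutions and $\Psi:\R\to[0,\infty)$ is convex with $\Psi(0)=0$, then
\begin{equation}\label{contr}
t\mapsto\int_X\Psi\big(v(t)-\hat v(t)\big)\,d\nu\quad\hbox{is nonincreasing.}
\end{equation}
Moreover, if $\psi$ is bounded, Lipschitz and nondecreasing with $\psi(0)=0$, then the integrand below is nonnegative and
\begin{equation}\label{diss}
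\int_0^\infty\int_{X\times X}(\g^t-\hat\g^t)\,\nabla\psi\big(v(t)-\hat v(t)\big)\,d\pi\,dt\le2\|\psi\|_\infty\|v(0)-\hat v(0)\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Define $F$ on $L^2$ by $F(w)=\E(v_0+w)$ if $w\in L^1$, and $F(w)=+\infty$ otherwise. It is convex, finite at $0$, and lower semi-continuous by Fatou's lemma. If $\zeta\in\partial F(w)$, then $\int\zeta h\,d\nu\le(1+\lambda)\|h\|_1$ for all $h\in L^1\cap L^2$. So $\zeta\in L^\infty$ and, by density, $\zeta$ is a subgradient of $\E$ at $v_0+w$. Conversely, each such subgradient that lies in $L^2$ belongs to $\partial F(w)$. Existence, uniqueness and the monotonicity of the energy now follow from Lemma~\ref{EL} and Theorem~\ref{abstract}, with $w=v-v_0$.

For $h\in L^1\cap L^2$, integrating $\frac12\frac d{dt}\|w-h\|_2^2\le F(h)-F(w)$ gives
$$\E(v(t))\le\E(v_0+h)+\frac{\|h\|_2^2}{2t}.$$
Such $h$ are dense in $L^1$, so $\E(v(t))\to e$.

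Let $z=v-\hat v$, which is bounded in $L^1$ because the energies are bounded. Suppose first that $\Psi'=\psi$, with $\psi$ as in the statement. By Fubini's theorem and \eqref{green}, $\int\Psi(z(t))\,d\nu$ is locally absolutely continuous, and
$$\frac d{dt}\int\Psi(z)\,d\nu=-\frac12\int(\g^t-\hat\g^t)\nabla\psi(z)\,d\pi-\lambda\int(\xi^t-\hat\xi^t)\psi(z)\,d\nu .$$
Both integrands on the right are nonnegative, since $\sign$ and $\psi$ are monotone. This proves \eqref{diss}, and \eqref{contr} for such $\Psi$. A general $\Psi$ is an increasing limit of these.
\end{proof}

\begin{lemma}\label{fejer}
If $\operatorname{dist}_{L^1}(v(t_n),M)\to0$ for some $t_n\to\infty$, then $v(t)$ converges in $L^1$ to an element of $M$. This is the case if some sequence $v(t_n)$, $t_n\to\infty$, converges in $L^1$.
\end{lemma}

\begin{proof}
By \eqref{contr}, $\|v(t)-v(t')\|_1\le2\|v(t_n)-w\|_1$ for all $w\in M$ and $t,t'\ge t_n$. So $v(t)$ is Cauchy as $t\to\infty$. Any $L^1$-limit of a sequence $v(t_n)$ lies in $M$, since $\E(v(t))\to e$.
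\end{proof}

\begin{theorem}\label{main}
Let $f,v_0\in L^1$ and $\lambda>0$. There exists $u^*\in M(f,\lambda)$ such that $v(t)\to u^*$ weakly in $L^1$ as $t\to\infty$. Furthermore,
\begin{equation}\label{strong}
\lim_{t\to\infty}\|v(t)-u^*\|_1=0
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $m$ is compact off the diagonal;
\item[(b)] $M(f,\lambda)$ has only one element;
\item[(c)] $\lambda\ge1$.
\end{itemize}
Suppose that \eqref{strong} holds and that $v_0-u\in L^p$ for some $u\in M(f,\lambda)$ and $1<p<\infty$, which is always so if $f,v_0\in L^p$. Then $\|v(t)-u^*\|_p\to0$.
\end{theorem}

\begin{proof}
Fix $u\in M$ and $\varepsilon>0$. Choose $\hat v_0\in L^1$ with $\hat v_0-u\in L^2$ and $\|v_0-\hat v_0\|_1<\varepsilon$, and let $\hat v$ be the corresponding solution. The functional $w\mapsto\E(\hat v_0+w)$ on $L^2$ attains its minimum at $u-\hat v_0$. By Theorem~\ref{abstract}, $\int_S\hat v(t)\,d\nu$ has a limit whenever $\nu(S)<\infty$. Since $\|v(t)-\hat v(t)\|_1<\varepsilon$ and $\varepsilon$ is arbitrary, $\int_Sv(t)\,d\nu$ has a limit too. On the other hand, each sequence $v(t_n)$ with $t_n\to\infty$ is minimizing. By Theorem~\ref{minseq} it has a subsequence converging weakly in $L^1$ to a minimizer, and this minimizer is determined by its integrals over the sets $S$. The weak convergence follows.

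In case (a), Theorem~\ref{minseq} gives $\operatorname{dist}_{L^1}(v(n),M)\to0$. In case (b) we have $\ul=\ol$ in \eqref{squeeze}, and the same holds along a subsequence. In both cases Lemma~\ref{fejer} yields \eqref{strong}.

In case (c), since $|\dive\g^t|\le1\le\lambda$, equation \eqref{sol} shows that $v'\le0$ a.e.\ where $v>f$ and $v'\ge0$ a.e.\ where $v<f$. So, for a.e.\ $x$, the function $v(\cdot,x)$ is monotone and stays between $v_0(x)$ and $f(x)$. Dominated convergence gives \eqref{strong}.

Finally, assume \eqref{strong} and $v_0-u\in L^p$; for $f,v_0\in L^p$ the latter follows from Lemma~\ref{Lp}. By \eqref{contr} and Fatou's lemma, $u^*-u\in L^p$. Hence $z:=v-u^*$ has $z(0)\in L^p$. Using \eqref{contr} with $\Psi(r)=((|r|-k)^+)^p$, $k>0$, we obtain
$$\|z(t)\|_p\le\|(|z(0)|-k)^+\|_p+\big(k^{p-1}\|z(t)\|_1\big)^{1/p}.$$
Let first $t\to\infty$ and then $k\to\infty$.
\end{proof}

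\begin{remark}
In the setting of \cite{MST}, with $\nu$ finite and $v_0\in L^2$, the set $\omega(v_0)$ can only be non-empty if there is a minimizer in $L^2$. Theorem~\ref{main} shows that this obvious necessary condition is sufficient for all the walks of Example~\ref{examples}, and that it is automatic for $f\in L^2$.
\end{remark}

\subsection{Almost Everywhere Convergence}

\begin{theorem}\label{ae}
If $m$ is absolutely continuous off the diagonal, then $\lim_{t\to\infty}v(t,x)=u^*(x)$ for $\nu$-a.e.\ $x\in X$.
\end{theorem}

\begin{proof}
Write $u=u^*$ and $z=v-u$, let $(\g,\xi)$ be as in \eqref{calib}, and let $\psi=\arctan$. The pairs in \eqref{sol} may be taken jointly measurable with respect to $t$ and the space variables. To see this, note that $-v'$ is a subgradient of $\int_0^T\E(\cdot)\,dt$ on $L^1((0,T)\times X)$, and apply Lemma~\ref{EL} on $(0,T)\times X$ to the walk $\delta_t\otimes m_x$.

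By \eqref{strong}, there are $t_n\to\infty$ such that $z(t_n)\to0$ a.e. Thus a.e.\ $x$ has the following properties. First, $z(t_n,x)\to0$. Second, $z(t,\cdot)\to0$ in $m_x^\circ$-measure as $t\to\infty$, because $m_x^\circ\ll\nu$. Third, for a.e.\ $t$ the sign conditions hold at $x$ and at $m_x$-a.e.\ pair $(x,y)$, and
\begin{equation}\label{ode}
\partial_tv(t,x)=\int_X(\g^t-\g)(x,y)\,dm_x^\circ(y)-\lambda\big(\xi^t(x)-\xi(x)\big).
\end{equation}
Finally, by \eqref{diss},
\begin{equation}\label{dissx}
\int_0^\infty\int_X(\g^t-\g)(x,y)\big(\psi(z(t,y))-\psi(z(t,x))\big)\,dm_x^\circ(y)\,dt<\infty,
\end{equation}
with a nonnegative integrand.

Fix such an $x$, and suppose that $\limsup_tv(t,x)>u(x)$. Choose $u(x)<s<\beta<\limsup_tv(t,x)$ with $f(x)\notin(u(x),\beta)$. Then $v(\cdot,x)$ crosses each subinterval of $(u(x),\beta)$ infinitely often in both directions. While $v(t,x)\in(u(x),\beta)$, the number $\xi^t(x)$ has a fixed value $\xi_+\in\{-1,1\}$, and $\xi_+\ge\xi(x)$. Let $G(y)=1$ if $u(y)\ge s$ and $G(y)=-1$ otherwise. Then $G\le\g(x,\cdot)$, so
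$$h:=\int_X\big(\g(x,y)-G(y)\big)\,dm_x^\circ(y)+\lambda\big(\xi_+-\xi(x)\big)\ge0 .$$

\emph{Case $h>0$.} Fix $\alpha\in(s,\beta)$ and let $v(t,x)\in(\alpha,\beta)$. If $u(y)<s$ and $z(t,y)\le\alpha-s$, then $v(t,y)<v(t,x)$ and $\g^t(x,y)=-1$. Hence \eqref{ode} gives
$$\partial_tv(t,x)\le-h+2m_x^\circ\big(\{z(t,\cdot)>\alpha-s\}\big),$$
which is negative for large $t$. So $(\alpha,\beta)$ cannot be crossed upwards at late times, a contradiction.

\emph{Case $h=0$.} Now $\xi_+=\xi(x)$ and $\g(x,\cdot)=G$ $m^\circ_x$-a.e. Fix $\alpha\in(u(x),s)$ and let $v(t,x)\in(\alpha,s)$. If $\g^t(x,y)<\g(x,y)$, then $G(y)=1$ and $\g^t(x,y)<1$, so $v(t,y)\le v(t,x)<s\le u(y)$. For these $y$ we thus have $z(t,y)<0$, whereas $z(t,x)>\alpha-u(x)$. By \eqref{ode}, the inner integral in \eqref{dissx} is at least $\psi(\alpha-u(x))\,(\partial_tv(t,x))^-$. Each downward crossing of $(\alpha,s)$ therefore contributes at least $(s-\alpha)\psi(\alpha-u(x))>0$ to \eqref{dissx}. This is again a contradiction.

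Hence $\limsup_tv(t,x)\le u(x)$. Replacing $(v,f)$ by $(-v,-f)$ gives the opposite bound for the lower limit.
\end{proof}

\section{A Trajectory with Empty $\omega$-Limit Set}

We now show that, without a hypothesis on the walk or on the minimizers, the range $\lambda\ge1$ in Theorem~\ref{main} cannot be enlarged by a single value.

\begin{theorem}\label{counter}
There exist a compact metric random walk space $[X,d,m]$, with a finite, reversible and ergodic measure $\nu$, and a function $f:X\to\{-3,-1,1,3\}$ with the following property. For every $\lambda\in(0,1)$, if $v$ is the solution of \eqref{flow} with $v_0=f$, then no sequence $v(t_n)$ with $t_n\to\infty$ converges in $L^1(X,\nu)$. In particular, $\omega(f)=\emptyset$. For each such $\lambda$, the same holds for all $v_0$ in an $L^1$-neighbourhood of $f$.
\end{theorem}

We first build a flow in which heat can pass along each edge in one direction only, and which visits a neighbourhood of each term of a sequence of independent signs. Then we realize this flow inside \eqref{flow}.

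\subsection{Counter-Current Exchange}

The following elementary lemma says that hot and cold bodies can almost swap their temperatures through pairwise contacts.

\begin{lemma}\label{exchange}
Start with $a_1=\dots=a_N=1$ and $b_1=\dots=b_N=-1$. For the pairs $(i,j)\in\{1,\dots,N\}^2$, in lexicographic order, replace both $a_i$ and $b_j$ by their mean. Then $a_i\ge b_j$ just before step $(i,j)$, so the $a$'s never increase and the $b$'s never decrease. At the end,
$$\sum_i(a_i+1)=\sum_j(1-b_j)\le4\sqrt{2N}.$$
\end{lemma}

\begin{proof}
Let $2p_{i,j}-1$ be the mean produced at step $(i,j)$, and put $p_{i,0}=1$, $p_{0,j}=0$. Just before that step, $a_i=2p_{i,j-1}-1$ and $b_j=2p_{i-1,j}-1$. Hence $p_{i,j}=\frac12(p_{i,j-1}+p_{i-1,j})$, and by induction
$$p_{i,j}=\mathbb P(S_{i+j-1}\ge j),$$
where $S_n$ is the number of heads in $n$ fair coin tosses. In particular, $p_{i,j-1}-p_{i-1,j}=\mathbb P(S_{i+j-2}=j-1)\ge0$. By Chebyshev's inequality, $p_{i,N}\le2N/(N-i+1)^2$. Therefore, at the end,
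$$\sum_i(a_i+1)=2\sum_ip_{i,N}\le2\int_0^\infty\min\{1,2N/r^2\}\,dr=4\sqrt{2N}.$$
The two sums in the statement agree because $\sum_ia_i+\sum_jb_j$ is conserved.
\end{proof}

\subsection{A One-Way Flow}

Let $N_n=16^{n+4}$, and let $\mu$ be the product of the uniform probability measures on the compact space
$$Y:=\prod_{n\ge1}\big(\{-1,1\}\times\{1,\dots,N_n\}\big),$$
whose coordinates we call $(r_n,\ell_n)$. For $1\le i,j\le N_n$ consider the sets
$$H_{n,i}:=\{r_n=1,\ r_{n+1}=-1,\ \ell_n=i\},\qquad C_{n,j}:=\{r_n=-1,\ r_{n+1}=1,\ \ell_n=j\},$$
each of measure $1/(4N_n)$. Number the triples $(n,i,j)$ lexicographically by $k=1,2,\dots$. If $k$ corresponds to $(n,i,j)$, we say that $k$ belongs to \emph{stage} $n$, and we put $A_k=H_{n,i}$ and $B_k=C_{n,j}$. Let $T_k$ be the measure preserving involution of $Y$ that exchanges $A_k$ and $B_k$ by changing only $r_n,r_{n+1},\ell_n$, and that is the identity elsewhere. With $\varepsilon_k=4^{-k^2}$, define
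$$\Phi(U):=\sum_{k\ge1}\varepsilon_k\int_{A_k}(U-U\circ T_k)^+\,d\mu,\qquad U\in L^2(Y,\mu).$$
This functional is convex and continuous. By the chain rule, $\partial\Phi(U)$ consists of the functions
\begin{equation}\label{subPhi}
\zeta=\sum_{k\ge1}\varepsilon_k\,(h_k-h_k\circ T_k),
\end{equation}
where $h_k:Y\to[0,1]$ vanishes outside $A_k$ and, on $A_k$, equals $1$ where $U>U\circ T_k$ and $0$ where $U<U\circ T_k$. Note that $|h_k-h_k\circ T_k|\le1$ and $\sum_k\varepsilon_k\le1$.

\begin{proposition}\label{oneway}
Let $U$ solve $U'+\partial\Phi(U)\ni0$ with $U(0)=r_1$. Then $|U(t)|\le1$ and $|U(t)-r_1|\le t$ a.e. Moreover, there are $t_n\to\infty$ such that $\|U(t_n)-r_n\|_2\le\frac13$ for all $n$. Consequently,
\begin{equation}\label{separated}
\|U(t_n)-U(t_{n'})\|_1\ge\tfrac13\qquad\hbox{for }n\ne n'.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{subPhi}, $|U'|\le1$, and $\int\zeta\,\psi(U)\,d\mu\ge0$ for every nondecreasing Lipschitz function $\psi$. Taking $\psi(r)=(r-1)^+$ and $\psi(r)=-(r+1)^-$, we find that $|U|\le1$.

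Divide $[0,\infty)$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=1/\varepsilon_k$. Let $[t_n,t_{n+1}]$ be the union of the intervals of stage $n$. On $[t_n,t_{n+1}]$ we define a comparison function by
$$W(t)=r_n\ \hbox{ on }\{r_n=r_{n+1}\},\qquad W(t)=a_i(t)\ \hbox{ on }H_{n,i},\qquad W(t)=b_j(t)\ \hbox{ on }C_{n,j}.$$
Initially $a_i=1$ and $b_j=-1$, so $W(t_n)=r_n$. During the interval $I_k$ that corresponds to $(n,i,j)$, the number $a_i$ decreases and $b_j$ increases, both with speed $\varepsilon_k$, until they meet, and then they rest. The other numbers do not move. As $0\le a_i-b_j\le2$ at the start of $I_k$, they do meet within $I_k$. This is the process of Lemma~\ref{exchange}. Hence $|W|\le1$ and
\begin{equation}\label{endstage}
\|W(t_{n+1})-r_{n+1}\|_2^2\le2\|W(t_{n+1})-r_{n+1}\|_1\le\frac{2\cdot8\sqrt{2N_n}}{4N_n}\le4^{-n-2}.
\end{equation}

The key point is that the earlier terms of $\Phi$ do not oppose this motion:
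\begin{equation}\label{inactive}
W(t)\le W(t)\circ T_l\quad\hbox{on }A_l,\qquad\hbox{for all $l<k$ and $t\in I_k$.}
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $l$ corresponds to $(n,i',j')$. Then $a_{i'}=b_{j'}$ at the end of $I_l$. Afterwards $a_{i'}$ does not increase and $b_{j'}$ does not decrease.
\item Suppose that $l$ belongs to stage $n-1$, and let $y\in A_l$. Then $r_n(y)=-1$, $r_n(T_ly)=1$, and $r_{n+1}$ takes the same value at both points. If this value is $-1$, then $W(t,y)=-1$. If it is $1$, then $W(t,T_ly)=1$. Either way the inequality follows from $|W|\le1$.
\item Suppose that $l$ belongs to an earlier stage. Then $T_l$ does not change $r_n,\ell_n,r_{n+1}$, which are the only coordinates on which $W(t)$ depends.
\end{itemize}

By \eqref{inactive}, for $t\in I_k$ we may take $h_l=0$ for $l<k$ in the formula \eqref{subPhi} for $\partial\Phi(W(t))$. We take $h_k=\chi_{A_k}$ before the meeting time and $h_k=0$ after it, so that $W'=-\varepsilon_k(h_k-h_k\circ T_k)$. Whatever the choice of the remaining $h_l$, we obtain
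$$W'+\partial\Phi(W)\ni R,\qquad|R|\le\sum_{l>k}\varepsilon_l\le2\varepsilon_{k+1}\quad\hbox{in }I_k .$$
Applying \eqref{stab} on each stage and using \eqref{endstage}, we arrive at
$$\|U(t_n)-r_n\|_2\le\sum_{k\ge1}\frac{2\varepsilon_{k+1}}{\varepsilon_k}+\sum_{n'\ge1}2^{-n'-2}=\frac1{30}+\frac14<\frac13 .$$
Since $\|r_n-r_{n'}\|_1=1$ for $n\ne n'$, this gives \eqref{separated}.
\end{proof}

\subsection{The Random Walk Space}

We now use the identity $2r^+=|r|+r$. The absolute values become ordinary edges, and the linear terms become edges to two points that the fidelity term holds at the values $\pm3$. We also double $Y$, so that the fidelity forces on the two copies cancel for a whole interval of values of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{counter}]
\emph{Step 1: the space.} For each $c\in\{2^{-4},2^{-5},\dots\}$ take a copy $S_c$ of $Y\times\{-1,1\}$ and two more points $o_c^+,o_c^-$. Let $X_c=S_c\cup\{o_c^+,o_c^-\}$. Let $X$ be the one-point compactification of the disjoint union of the $X_c$, with $*$ the added point, and let $d$ be any compatible metric. Define $\nu$ to be $c\mu$ on each of the two sheets of $S_c$, and put $\nu(\{o_c^\pm\})=c$ and $\nu(\{*\})=1$. This is a finite measure. Set
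$$\rho_A:=\sum_k\varepsilon_k\chi_{A_k},\qquad\rho_B:=\sum_k\varepsilon_k\chi_{B_k},\qquad\hbox{so that }\rho_A+\rho_B\le1 .$$
For $(y,\sigma)\in S_c$ define
$$m^\circ_{(y,\sigma)}:=(1-4c)\,\delta_{(y,-\sigma)}+c\sum_{k:\,y\in A_k\cup B_k}\varepsilon_k\,\delta_{(T_ky,\sigma)}+c\big(1+\rho_A(y)\big)\delta_{o_c^-}+c\big(1+\rho_B(y)\big)\delta_{o_c^+}.$$
The points $T_ky$ occurring here are pairwise distinct. At the remaining points define
$$m^\circ_{o_c^-}:=(1+\rho_A)\,\nu|_{S_c},\qquad m^\circ_{o_c^+}:=(1+\rho_B)\,\nu|_{S_c}+c\,\delta_*,\qquad m^\circ_*:=\sum_cc^2\,\delta_{o_c^+}.$$
All these measures have mass at most $1$, and $m^\circ_{o_c^\pm}$ has mass at most $5c$. We obtain $m_x$ by placing the missing mass at $x$. The measure $\nu$ is reversible, as one sees term by term, using that each $T_k$ is a measure preserving involution.

Let $B$ be a non-empty Borel set with $m_x(B)=1$ for all $x\in B$. Following the jumps $o_c^-\to S_c\to o_c^+\to*$, we see that $*\in B$. Then $B$ contains each $o_c^+$, hence almost all of each $S_c$, hence each $o_c^-$. So $\nu$ is ergodic. The datum is
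$$f(y,\sigma):=r_1(y)+2\sigma,\qquad f(o_c^\pm):=\pm3,\qquad f(*):=3 .$$

\emph{Step 2: an explicit solution on one block.} Let $0<\lambda<1$, and let $v$ be the solution with $v_0=f$, with pairs $(\g^t,\xi^t)$. Choose $c$ such that
\begin{equation}\label{range}
5c\le\lambda\le1-6c .
\end{equation}
With $U$ as in Proposition~\ref{oneway} and $\gamma(t):=\big(2-(1-4c-\lambda)t\big)^+$, define on $X_c$
$$\hat v(t,(y,\sigma)):=U(2ct,y)+\sigma\gamma(t),\qquad\hat v(t,o_c^\pm):=\pm3 .$$
Then $\hat v(0)=f$ and $|\hat v|\le3$. For a.e.\ $t$, write $-U'(2ct)=\zeta$ as in \eqref{subPhi}. For $x=(y,\sigma)\in S_c$ put $\hat\xi(x)=-\sigma$ and
\begin{align*}
\hat\g(x,(y,-\sigma))&=\begin{cases}-\sigma&\hbox{if }\gamma(t)>0,\\ -\sigma\lambda/(1-4c)&\hbox{if }\gamma(t)=0,\end{cases}\\
\hat\g(x,(T_ky,\sigma))&=\big(\chi_{A_k}-\chi_{B_k}-2(h_k-h_k\circ T_k)\big)(y)\qquad\hbox{if }y\in A_k\cup B_k,\\
\hat\g(x,o_c^\pm)&=-\hat\g(o_c^\pm,x)=\pm1,
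\end{align*}
and let $\hat\g=0$ on the diagonal. Then $\hat\g$ is antisymmetric. It belongs to $\sign(\nabla\hat v)$ on $X_c\times X_c$, since on $A_k$ we have $1-2h_k\in\sign(U\circ T_k-U)$. Moreover $\hat\xi\in\sign(\hat v-f)$ on $S_c$, since Proposition~\ref{oneway} and \eqref{range} give
$$\sigma(\hat v-f)=\sigma\big(U(2ct)-r_1\big)+\gamma(t)-2\le\min\{2,2ct\}-\min\{2,(1-4c-\lambda)t\}\le0 .$$

We check the equation at $x\in S_c$. The jump to $(y,-\sigma)$ and the term $-\lambda\hat\xi$ together contribute $\sigma\gamma'(t)$. The jumps $T_k$ contribute $c(\rho_A-\rho_B)-2c\zeta$. The jumps to $o_c^\pm$ contribute $c(\rho_B-\rho_A)$. Therefore
\begin{equation}\label{blockeq}
\int_X\hat\g(x,x')\,dm_x(x')-\lambda\hat\xi(x)=\sigma\gamma'(t)+2c\,U'(2ct,y)=\partial_t\hat v(t,x).
\end{equation}

The only jump that leaves $X_c$ goes from $o_c^+$ to $*$, and there we set $\hat\g(o_c^+,*):=\g^t(o_c^+,*)$. At $x=o_c^\pm$ we put $\hat\xi(x):=\lambda^{-1}\int_X\hat\g(x,x')\,dm_x(x')$. Then $|\hat\xi(x)|\le5c/\lambda\le1$, so $\hat\xi(x)\in\sign(0)=\sign(\hat v-f)(x)$. With this choice, the left side of \eqref{blockeq} equals $0=\partial_t\hat v$ at these two points.

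\emph{Step 3: conclusion.} Let $z=v-\hat v$ on $X_c$. When we subtract the two equations, the jump to $*$ cancels. Hence
$$\frac12\frac d{dt}\int_{X_c}z^2\,d\nu=-\frac12\int_{X_c\times X_c}(\g^t-\hat\g)\nabla z\,d\pi-\lambda\int_{X_c}(\xi^t-\hat\xi)\,z\,d\nu\le0 .$$
Since $z(0)=0$, we have $v=\hat v$ on $X_c$ at all times. For $s_n=t_n/(2c)$ and $n\ne n'$ large enough that $\gamma(s_n)=\gamma(s_{n'})=0$, estimate \eqref{separated} gives
$$\|v(s_n)-v(s_{n'})\|_1\ge\frac{2c}3 .$$
So $v(t)$ does not converge in $L^1$. By \eqref{contr}, neither does any solution with $\|v_0-f\|_1<c/3$. By Lemma~\ref{fejer}, none of these solutions converges in $L^1$ along any sequence of times tending to infinity.
\end{proof}

\begin{remark}
A Poincar\'e inequality does not restore convergence. Take the single block $X_c$, with the jump to $*$ replaced by staying at $o_c^+$. The proof above applies to all $\lambda$ satisfying \eqref{range}, and the jumps to $o_c^\pm$ alone give
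$$TV_m(u)\ge c\int_{S_c}\big(|u-u(o_c^+)|+|u-u(o_c^-)|\big)\,d\nu\ge\frac{2c}3\,\|u-u(o_c^+)\|_1 .$$
\end{remark}

\begin{remark}
Theorem~\ref{counter} shows that hypothesis (a) of Theorem~\ref{main} cannot be dropped, but we do not claim that it is necessary for a given walk. In particular, we have not decided whether norm convergence holds for all translation invariant walks on $\R^N$ without the Fourier decay of Example~\ref{examples}\,(2).
\end{remark}

\end{document}
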